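\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,lmodern,microtype}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{comparison}{Comparison to the literature}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\len}{\mathcal L}
\newcommand{\Emin}{\operatorname{E}_{\min}}
\newcommand{\VEmin}{\operatorname{VE}_{\min}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Counting minimal geodesics]
      {A short proof of the quadratic lower bound\\ for minimal geodesics}
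\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ammann and L\"oh showed that the number of minimal geodesics of a
  closed Riemannian manifold is at least quadratic in the first Betti
  number. We give a short, elementary proof of their theorem and of its
  refinement by types of geodesics. A pigeonhole argument on a single
  loop replaces Burago's bounded distance theorem, and one construction
  yields the geodesics for both the vertices and the edges of the stable
  norm unit ball. In particular, Bangert's existence theorem is obtained
  along the way instead of being used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The counting problem}

A geodesic $\R\to M$ in a Riemannian manifold is \emph{minimal} if its
lifts to the universal covering realize the distance between any two of
their points. Two geodesics are \emph{geometrically distinct} if they are
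not reparametrizations of each other.

\begin{question}
  How few geometrically distinct minimal geodesics can a closed
  connected Riemannian manifold with given first Betti number~$b$ have?
\end{question}

Closed orientable surfaces of positive genus carry infinitely many, by
the work of Morse~\cite{morse} and Hedlund~\cite{hedlund}. Hedlund also
found metrics on the $3$-torus for which minimal geodesics are scarce.
The first general estimate is Bangert's lower bound~$b$~\cite{bangert}.
Ammann and L\"oh~\cite{AL} raised it to a quadratic one, and the purpose
of this note is to simplify their proof.

\subsection{The quadratic bound}

The bound is expressed in terms of polytopes.

\begin{definition}
  We denote the numbers of vertices and edges of a polytope~$P$ by
  $V(P)$ and~$E(P)$. Only proper faces count, so that an interval has no
  edges. For $b\geq 1$, let $\Emin(b)$ and $\VEmin(b)$ be the minima of
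  $E(P)$ and of $V(P)/2+E(P)$, respectively, over all $b$-dimensional
  polytopes $P\subset\R^b$ with $P=-P$.
\end{definition}

\begin{theorem}[{Ammann--L\"oh~\cite[Theorem~1.3]{AL}}]\label{thm:main}
  A closed connected Riemannian manifold~$M$ with
  $b=\dim H_1(M;\R)\geq 1$ has at least $\VEmin(b)$ geometrically
  distinct minimal geodesics, and
  \[
    \VEmin(b)\geq
    \begin{cases}
      2b^2-b  & \text{if } b\leq 3,\\
      (b+1)^2 & \text{if } b\geq 4.
    \end{cases}
  \]
\end{theorem}

For instance, every Riemannian $3$-torus has at least $15$ minimal
geodesics.

Here is the idea of the proof. Let $B\subset H_1(M;\R)$ be the stable
norm unit ball, and let $\omega$ be a closed $1$-form that supports $B$
along a vertex or an edge. The \emph{defect} of a path is its length
minus the integral of~$\omega$ over it. Cutting the iterates of a
suitable loop into pieces gives paths of defect less than~$1$ that travel
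arbitrarily far towards either end of the edge. We join two such paths to
a loop, shorten the loop in its homology class, and pass to a limit. This
gives a minimal geodesic for every vertex and every oriented edge of~$B$,
and a generic choice of a point on each edge keeps these geodesics apart.

\subsection{Refinements}

The same argument controls the types of the geodesics. The terminology is
recalled in Definitions~\ref{def:hommin} and~\ref{def:asymptotes}, and
$M$, $b$, $B$ are as above.

\begin{theorem}[{\cite[Theorem~1.6]{AL}}]\label{thm:types}
  Suppose that only finitely many geometrically distinct
  $\R$-homologically minimal geodesics of~$M$ are homologically
  homoclinic. Then $B$ is a polytope. Moreover, up to reparametrization,
  at least $V(B)/2$ of the $\R$-homologically minimal geodesics are
  homologically homoclinic, and at least $E(B)$ of them are not.
\end{theorem}

\begin{theorem}[{\cite[Theorems~1.7 and~1.8]{AL}}]\label{thm:equality}
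  Suppose that $B$ is a polytope and that $M$ has exactly $V(B)/2+E(B)$
  geometrically distinct minimal geodesics. Then all of them are
  $\R$-homologically minimal and homologically exposed, $V(B)/2$ of them
  are homologically homoclinic, and the others are homologically
  heteroclinic. These hypotheses hold if $M$ has exactly $b+\Emin(b)$
  minimal geodesics. In that case, $B$ is a cross-polytope and
  $\Emin(b)=2b(b-1)$.
\end{theorem}

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the
original one. We keep two of its geometric ideas: geodesics are attached
to the edges of~$B$, and they arise as limits of shortest loops, based at
a minimum of the primitive of an auxiliary
$1$-form~\cite[Section~6.2]{AL}. Four of its ingredients are no longer
needed:
\begin{itemize}
\item The bounded difference between minimal length and stable
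  norm~\cite[Theorem~4.1]{AL}. This extends a theorem of
  Burago~\cite{burago} and rests on a splitting lemma proved with the
  Borsuk--Ulam theorem. Its place is taken by Lemma~\ref{lem:cut}.
\item Bangert's existence theorem~\cite[Theorem~4.4]{bangert}. It becomes
  the case $\eta=0$ of Proposition~\ref{prop:existence}.
\item Mixed asymptotes and the connectedness of sets of
  asymptotes~\cite[Section~5]{AL}. They are replaced by the generic
  choice in Section~\ref{subsec:types}.
\item The lower bound theorem for centrally symmetric simplicial
  polytopes, see~\cite[Section~7]{novik}. It is avoided by a different
  case distinction in Proposition~\ref{prop:polytope}.
\end{itemize}
Apart from textbook facts on geodesics, coverings, and convex sets, we
use only Straszewicz's theorem~\cite{straszewicz}: \emph{a compact convex
subset of~$\R^b$ is the closed convex hull of its exposed points.}

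\subsection*{Organisation of this paper}

Sections~\ref{sec:curves} and~\ref{sec:ball} set up the notation. The
geodesics are constructed in Section~\ref{sec:construction}, which is the
core of the note. Section~\ref{sec:polytopes} treats the estimate for
polytopes, and the three theorems are deduced in
Section~\ref{sec:proofs}.

\section{Curves, homology, and shortest loops}\label{sec:curves}

\subsection{Conventions}

Paths are piecewise smooth and defined on compact intervals, and
$\len(c)$ is the length of a path~$c$. A loop is a path whose endpoints
agree. Geodesics have unit speed, so their reparametrizations are of the
form $t\mapsto \pm t+a$. An \emph{oriented geodesic} is a geodesic
$\R\to M$, considered up to the shifts $t\mapsto t+a$.

\begin{setup}
  Throughout, $M$ is a closed connected Riemannian manifold and
  $H:=H_1(M;\R)$ has dimension $b\geq1$. We fix a vector space~$\Omega$
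  of closed $1$-forms that contains exactly one representative of each
  de~Rham class, and we identify $\Omega$ with the dual of~$H$. For a
  path~$c$, we define $h(c)\in H$ by
  \[
    \pair{\alpha}{h(c)}=\int_c\alpha\qquad\text{for all }\alpha\in\Omega.
  \]
  The map $h$ is additive under concatenation and sends each loop to its
  homology class. We have
  $|\pair{\alpha}{h(c)}|\leq\|\alpha\|_\infty\cdot\len(c)$.
\end{setup}

\subsection{Homologically minimal geodesics}

Let $\widehat M\to M$ be the Riemannian covering that corresponds to the
kernel of $\pi_1(M)\to H$. Its deck group is the lattice in~$H$ formed by
the classes of loops.

\begin{definition}\label{def:hommin}
  A geodesic $\R\to M$ is \emph{$\R$-homologically minimal} if its lifts
  to~$\widehat M$ minimize distance on every compact interval.
\end{definition}

Such geodesics are minimal, because the projection from the universal
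covering to~$\widehat M$ does not increase distances. The following fact
is standard.

\begin{lemma}[shortest loops]\label{lem:shortest}
  Let $c$ be a loop with $h(c)\neq0$. Then there are
  $\ell\in(0,\len(c)]$ and an $\ell$-periodic geodesic
  $\sigma\colon\R\to M$ with $h(\sigma|_{[0,\ell]})=h(c)$ whose lifts
  to~$\widehat M$ minimize distance on every interval of length~$\ell$.
\end{lemma}

\begin{proof}
  Let $T$ be the deck transformation given by~$h(c)$. The loops of
  class~$h(c)$ are exactly the projections of the paths in~$\widehat M$
  that join some point~$p$ to~$Tp$. As the deck group is abelian, the
  function $p\mapsto d(p,Tp)$ descends to~$M$. Hence, it attains a
  minimum $\ell\in(0,\len(c)]$ at some point~$p$. We project a shortest
  path from $p$ to~$Tp$ and extend it periodically to a unit speed
  curve~$\sigma$. Every lift of $\sigma|_{[t,t+\ell]}$ has length~$\ell$
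  and joins some point~$q$ to~$Tq$, so it is minimizing. In particular,
  $\sigma$ is a geodesic.
\end{proof}

\section{The stable norm unit ball and asymptotes}\label{sec:ball}

\subsection{The unit ball}

We work with the following description of the ball.

\begin{definition}\label{def:B}
  Let $B\subset H$ be the closed convex hull of the vectors
  $h(c)/\len(c)$, where $c$ ranges over all loops of positive length.
\end{definition}

These vectors form a bounded symmetric set that spans~$H$. Thus, $B$ is
compact, $B=-B$, and $0$ is an interior point of~$B$. Closing up a
path~$c$ by a path of length at most $\diam M$ shows that
\begin{equation}\label{eq:closing}
  \pair{\alpha}{h(c)}\leq \bigl(\max\nolimits_B\alpha\bigr)\cdot\len(c)+C_\alpha
  \qquad\text{for all }\alpha\in\Omega,
\end{equation}
where $C_\alpha:=(\max_B\alpha+\|\alpha\|_\infty)\cdot\diam M$.

For $\omega\in\Omega$ with $\max_B\omega=1$, we write
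$F_\omega:=\{v\in B\mid\pair{\omega}{v}=1\}$. A point~$x$ is
\emph{exposed} if $\{x\}=F_\omega$ for some~$\omega$. If $B$ is a
polytope, then all its vertices and edges are of the form~$F_\omega$.

\begin{remark}
  The set $B$ is the unit ball of the stable norm; this only serves to
  match our statements with those of~\cite{AL}. On lattice points, the
  stable norm is $\lim_{k\to\infty}N(kv)/k$, where $N(v)$ is the least
  length of a loop of class~$v$. It satisfies $\|h(c)\|\leq\len(c)$ for
  all loops~$c$. It is the largest such norm, as any of them satisfies
  $\|v\|\leq N(kv)/k$ for all $k\in\N$. So its unit ball is the smallest
  one that contains all $h(c)/\len(c)$.
\end{remark}

\subsection{Homological asymptotes}

For a geodesic $\gamma\colon\R\to M$, we put
$h_\gamma(t):=h(\gamma|_{[0,t]})$ if $t\geq0$ and
$h_\gamma(t):=-h(\gamma|_{[t,0]})$ if $t<0$.

\begin{definition}[{\cite[Section~5]{AL}}]\label{def:asymptotes}
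  Let $A^\pm(\gamma)$ be the set of accumulation points of
  $h_\gamma(t)/t$ for $t\to\pm\infty$. The elements of
  $A^+(\gamma)\cup A^-(\gamma)$ are the \emph{asymptotes} of~$\gamma$. If
  $A^-(\gamma)=\{v\}$ and $A^+(\gamma)=\{w\}$ are singletons, then
  $\gamma$ is called \emph{homologically homoclinic} if $v=w$,
  \emph{homologically heteroclinic} if $v\neq w$, and \emph{homologically
  exposed} if $v$ and $w$ are exposed points of~$B$.
\end{definition}

Since $h_\gamma(t)/t$ is bounded, the sets $A^\pm(\gamma)$ are non-empty,
and by~\eqref{eq:closing} they lie in~$B$. A shift of the parameter
changes $h_\gamma$ by a bounded amount. Therefore, $A^\pm(\gamma)$ depends
only on the oriented geodesic. Reversing the orientation replaces
$A^\pm(\gamma)$ by $-A^\mp(\gamma)$, and so preserves the three
properties in the definition.

\section{Constructing minimal geodesics}\label{sec:construction}

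We fix $\omega\in\Omega$ with $\max_B\omega=1$. All geodesics that we
need are supplied by the following statement.

\begin{proposition}\label{prop:existence}
  Let $\eta\in\Omega$ either be zero or take both positive and negative
  values on~$F_\omega$. Then there is an $\R$-homologically minimal
  geodesic~$\gamma$ with
  \[
    A^-(\gamma)\subset F_\omega\cap\{\eta\leq0\}
    \quad\text{and}\quad
    A^+(\gamma)\subset F_\omega\cap\{\eta\geq0\}.
  \]
\end{proposition}

\subsection{Long paths of small defect}

The \emph{defect} of a path~$c$ is
\[
  D(c):=\len(c)-\int_c\omega.
\]
It is additive under concatenation. It is non-negative on loops by
Definition~\ref{def:B}, and it is at least $-C_\omega$ on all paths
by~\eqref{eq:closing}.

\begin{lemma}[cutting lemma]\label{lem:cut}
  Let $\alpha\in\Omega$ be positive at some point of~$F_\omega$. Then,
  for every $n\in\N$, there is a path~$c$ with $\int_c\alpha=n$ and
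  $D(c)<1$.
\end{lemma}

\begin{proof}
  The linear function $\omega+\alpha/n$ exceeds~$1$ at a point of~$B$.
  By Definition~\ref{def:B}, it also exceeds~$1$ at
  $h(\lambda)/\len(\lambda)$ for some loop~$\lambda$. This means that
  \[
    a:=\int_\lambda\alpha>n\cdot D(\lambda)\geq0.
  \]
  We run through $\lambda$ again and again, and we cut at the first times
  at which the integral of~$\alpha$ reaches $n,2n,3n,\dots$. This gives
  consecutive paths $c_1,c_2,\dots$ with $\int_{c_j}\alpha=n$. The first
  $m$ of them make up some number~$k_m$ of full turns of~$\lambda$ and a
  part of one more turn. Hence, for $m\to\infty$,
  \[
    m\cdot n=k_m\cdot a+O(1)
    \quad\text{and}\quad
    D(c_1)+\dots+D(c_m)=k_m\cdot D(\lambda)+O(1).
  \]
  So the mean of $D(c_1),\dots,D(c_m)$ tends to $n\cdot D(\lambda)/a<1$,
  and one of the $c_j$ has defect less than~$1$.
\end{proof}

\subsection{From paths to geodesics}

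\begin{proof}[Proof of Proposition~\ref{prop:existence}]
  \emph{Step 1: Loops.}
  There are a constant~$K$ and loops~$c_n$ with
  \[
    D(c_n)\leq K,\qquad
    \Bigl|\int_{c_n}\eta\,\Bigr|\leq K,\qquad
    \len(c_n)\to\infty.
  \]
  Indeed, if $\eta\neq0$, then Lemma~\ref{lem:cut} applies to
  $\alpha=\eta$ and to $\alpha=-\eta$. It gives two paths of defect less
  than~$1$ over which $\eta$ integrates to $n$ and~$-n$. We join them to
  a loop~$c_n$ by two paths of length at most $\diam M$. If $\eta=0$, we
  close up in the same way the path obtained for $\alpha=\omega$. In both
  cases, the connecting paths contribute a bounded amount to the defect
  and to the integral of~$\eta$, and $\len(c_n)\geq n/\|\alpha\|_\infty$.

  \smallskip
  \emph{Step 2: Closed geodesics.}
  We have $\pair{\omega}{h(c_n)}\geq\len(c_n)-K\to\infty$. So, for
  large~$n$, Lemma~\ref{lem:shortest} turns $c_n$ into an
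  $\ell_n$-periodic geodesic~$\sigma_n$. A period of~$\sigma_n$ is a loop
  of class~$h(c_n)$ that is no longer than~$c_n$. Its defect therefore
  lies in~$[0,K]$; in particular,
  $\ell_n\geq\pair{\omega}{h(c_n)}\to\infty$.

  The function $u(t):=\pair{\eta}{h_{\sigma_n}(t)}$ satisfies
  $|u(t+\ell_n)-u(t)|\leq K$ for all~$t$. If $t_n$ is a minimum point
  of~$u$ on $[0,\ell_n]$, then $u\geq u(t_n)-K$ on $[-\ell_n,2\ell_n]$.
  After shifting the parameter of~$\sigma_n$ by~$t_n$, we thus have
  \begin{equation}\label{eq:eta}
    \pair{\eta}{h_{\sigma_n}(t)}\geq-K
    \qquad\text{for }|t|\leq\ell_n.
  \end{equation}
  An arc of~$\sigma_n$ of length at most~$\ell_n$ can be completed to a
  period by a second arc. Both arcs have defect at least $-C_\omega$, and
  the two defects add up to at most~$K$. Hence,
  \begin{equation}\label{eq:omega}
    \bigl|\pair{\omega}{h_{\sigma_n}(t)}-t\bigr|\leq K+C_\omega
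    \qquad\text{for }|t|\leq\ell_n.
  \end{equation}

  \smallskip
  \emph{Step 3: The limit.}
  Along a subsequence, the unit vectors $\dot\sigma_n(0)$ converge. Then
  the $\sigma_n$ converge to a geodesic~$\gamma$, in the $C^1$-sense on
  compact intervals, and suitable lifts to~$\widehat M$ converge to a
  lift of~$\gamma$. These lifts are minimizing on
  $[-\ell_n/2,\ell_n/2]$, so $\gamma$ is $\R$-homologically minimal. In
  the limit, \eqref{eq:eta} and~\eqref{eq:omega} hold for~$h_\gamma$ and
  all $t\in\R$. Dividing by~$t$ and letting $t\to\pm\infty$, we find
  $\pm\pair{\eta}{v}\geq0$ and $\pair{\omega}{v}=1$ for all
  $v\in A^\pm(\gamma)\subset B$.
\end{proof}

\begin{comparison}
  Steps 2 and~3 follow the scheme of~\cite[Section~6.2]{AL}. There, the
  homology classes are chosen first, close to a ray, and the bounded
  distance theorem is needed to represent them by loops of bounded
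  defect. Here, the loops are built first, and the bounds
  on $D$ and $\int\eta$ are all that we ask of them. Subtracting a closed
  $1$-form from a variational functional is a basic device of the theory
  of Mather~\cite{mather} and Ma\~n\'e~\cite{mane}, but we use no result
  of that theory. A possible approach through static classes is
  discussed, without proof, in~\cite[Section~9.4]{AL}.
\end{comparison}

\section{Counting in centrally symmetric polytopes}\label{sec:polytopes}

By a \emph{cross-polytope} we mean the convex hull of
$\pm v_1,\dots,\pm v_b$ for a basis $v_1,\dots,v_b$. Any two of its
vertices that are not antipodal span an edge, so it has $2b(b-1)$ edges.

\begin{proposition}\label{prop:polytope}
  Let $P\subset\R^b$ be a $b$-dimensional polytope with $P=-P$. Then
  $V(P)\geq2b$, with equality only for cross-polytopes, and
  \[
    V(P)/2+E(P)\geq\min\bigl\{2b^2-b,\ (b+1)^2\bigr\}.
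  \]
\end{proposition}

\begin{proof}
  The vertices come in antipodal pairs and span~$\R^b$. If there are only
  $b$ pairs, then $P$ is a cross-polytope and $V(P)/2+E(P)=2b^2-b$.
  Otherwise, $V(P)/2\geq b+1$ and $b\geq 2$. Each vertex lies on at least
  $b$ edges, so that, as in~\cite[Proposition~7.1]{AL},
  \[
    V(P)/2+E(P)\geq(b+1)\cdot V(P)/2\geq(b+1)^2.\qedhere
  \]
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:types}}\label{subsec:types}

In this subsection, all geodesics are oriented and $\R$-homologically
minimal, and ``homoclinic'' means homologically homoclinic. A geodesic
has at most two orientations. So it suffices to show that $B$ is a
polytope and to find $V(B)$ homoclinic and $2E(B)$ non-homoclinic
oriented geodesics. Let $S$ be the set of asymptotes of homoclinic
geodesics. By hypothesis, $S$ is finite.

\emph{Vertices.} Let $x$ be an exposed point of~$B$.
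Proposition~\ref{prop:existence}, applied with $F_\omega=\{x\}$ and
$\eta=0$, gives a geodesic~$\gamma_x$ with $A^\pm(\gamma_x)=\{x\}$. Thus,
all exposed points lie in~$S$, and $B$ is a polytope by Straszewicz's
theorem. The $\gamma_x$ are $V(B)$ different homoclinic geodesics.

\emph{Edges.} On each edge of~$B$, we choose a point $z\notin S$ in the
relative interior. Let $x,y$ be the endpoints of this edge, in either
order. They are linearly independent, so there is an $\eta\in\Omega$ with
$\pair{\eta}{x}<\pair{\eta}{z}=0<\pair{\eta}{y}$.
Proposition~\ref{prop:existence}, applied with $F_\omega=[x,y]$, gives a
geodesic~$\gamma_{xy}$ with
\begin{equation}\label{eq:edge}
  A^-(\gamma_{xy})\subset[x,z]
  \quad\text{and}\quad
  A^+(\gamma_{xy})\subset[z,y].
\end{equation}
If $\gamma_{xy}$ were homoclinic, its asymptote would be~$z$, which
contradicts $z\notin S$. So $\gamma_{xy}$ has at least two asymptotes,
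and $[x,y]$ is the only edge that contains them. Furthermore,
$\gamma_{xy}\neq\gamma_{yx}$, since otherwise \eqref{eq:edge} would force
all asymptotes into $[x,z]\cap[z,y]=\{z\}$. Hence, the $\gamma_{xy}$ are
$2E(B)$ different non-homoclinic geodesics.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $M$ has only finitely many geometrically distinct
minimal geodesics. By Theorem~\ref{thm:types}, $B$ is then a polytope,
and their number is at least $V(B)/2+E(B)\geq\VEmin(b)$. The estimate
for $\VEmin(b)$ is Proposition~\ref{prop:polytope}, because
$2b^2-b\leq(b+1)^2$ holds exactly for $b\leq3$.\qed

\subsection{Proof of Theorem~\ref{thm:equality}}

There are at most $V(B)+2E(B)$ oriented minimal geodesics, so the
$\gamma_x$ and $\gamma_{xy}$ from Section~\ref{subsec:types} are all of
them. In particular, $S$ is the set of vertices. We can therefore repeat
the construction of~$\gamma_{xy}$ with any other interior point~$z'$
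of~$[x,y]$ in place of~$z$. The resulting geodesic is not homoclinic and
has its asymptotes in~$[x,y]$, so it is $\gamma_{xy}$ or~$\gamma_{yx}$.
In the second case, its sets $A^-$ and $A^+$ would lie in
$[x,z']\cap[z,y]$ and $[z',y]\cap[x,z]$, respectively, and one of these
intersections is empty. Thus, \eqref{eq:edge} holds with every interior
point in place of~$z$. This gives $A^-(\gamma_{xy})=\{x\}$ and
$A^+(\gamma_{xy})=\{y\}$, and the first part follows.

If $M$ has exactly $b+\Emin(b)$ minimal geodesics, then $B$ is a polytope
with $V(B)/2+E(B)\leq b+\Emin(b)$ by Theorem~\ref{thm:types}. This forces
$V(B)=2b$ and $E(B)=\Emin(b)$, and $B$ is a cross-polytope by
Proposition~\ref{prop:polytope}.\qed

\begin{thebibliography}{9}

\bibitem{AL}
{\sc Ammann, B., and L\"oh, C.}
\newblock A quadratic lower bound for the number of minimal geodesics.
\newblock arXiv:2311.01626.

\bibitem{bangert}
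{\sc Bangert, V.}
\newblock Minimal geodesics.
\newblock {\em Ergodic Theory Dynam. Systems 10} (1990), 263--286.

\bibitem{burago}
{\sc Burago, D.}
\newblock Periodic metrics.
\newblock {\em Adv. Soviet Math. 9} (1992), 205--210.

\bibitem{hedlund}
{\sc Hedlund, G.~A.}
\newblock Geodesics on a two-dimensional Riemannian manifold with
periodic coefficients.
\newblock {\em Ann. of Math. (2) 33} (1932), 719--739.

\bibitem{mane}
{\sc Ma\~n\'e, R.}
\newblock Lagrangian flows: the dynamics of globally minimizing orbits.
\newblock {\em Bol. Soc. Brasil. Mat. (N.S.) 28} (1997), 141--153.

\bibitem{mather}
{\sc Mather, J.~N.}
\newblock Action minimizing invariant measures for positive definite
Lagrangian systems.
\newblock {\em Math. Z. 207} (1991), 169--207.

\bibitem{morse}
{\sc Morse, H.~M.}
\newblock A fundamental class of geodesics on any closed surface of genus
greater than one.
\newblock {\em Trans. Amer. Math. Soc. 26} (1924), 25--60.

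\bibitem{novik}
{\sc Novik, I.}
\newblock A tale of centrally symmetric polytopes and spheres.
\newblock In {\em Recent trends in algebraic combinatorics}, Springer,
2019, pp.~305--331.

\bibitem{straszewicz}
{\sc Straszewicz, S.}
\newblock \"Uber exponierte Punkte abgeschlossener Punktmengen.
\newblock {\em Fund. Math. 24} (1935), 139--143.

\end{thebibliography}

\end{document}
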